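\documentclass[11pt,runningheads]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate,times}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dist}{dist}
\renewenvironment{proof}{\medskip\noindent\textbf{Proof:}}{\mbox{}\hfill\qed\par\medskip}
\newenvironment{proofof}[1]{\medskip\noindent\textbf{Proof of #1:}}{\mbox{}\hfill\qed\par\medskip}

\title{A Characterization of the Planar Graphs\\ with Balanced Circle Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Planar Graphs with Balanced Circle Packings}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A circle packing is \emph{balanced} if the ratio of its largest radius to its smallest is polynomial in the number of circles. We characterize the planar graphs that have balanced packings. More generally, for every plane graph we determine the best possible ratio, up to a polynomial, by a convex program that can be solved in polynomial time. One consequence is that all series-parallel graphs have balanced packings, which answers a question of Alam, Eppstein, Goodrich, Kobourov and Pupyrev about outerplanar graphs.
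\end{abstract}

\section{Introduction}

A \emph{circle-contact representation} of a graph assigns interior-disjoint disks to the vertices so that two disks touch exactly when their vertices are adjacent. By Koebe's theorem~\cite{Koebe} every planar graph has one, but the radii may have to differ exponentially, and then the representation is of little use as a drawing. Alam \textit{et al.}~\cite{Alam} call a representation \emph{balanced} when its radii differ by a factor polynomial in the number $n$ of vertices, and they began the study of which graphs have one.

The known obstruction is nesting: a disk surrounded by many short cycles must be small. We define a quantity that measures this effect, the \emph{angular depth}, and prove that, up to a polynomial, there is no other obstruction. We make no assumption on degrees, face sizes or connectivity.

The main difficulty comes from large faces. A triangulation has only one packing up to M\"obius transformations and reflections, so its radii just have to be estimated. A general graph has a high-dimensional family of packings, and we must find a member of this family that is good for all vertices at once.

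\subsection{Related Work}

Alam \textit{et al.}~\cite{Alam} obtain balanced representations for trees, cactus graphs, outerpaths, planar graphs of bounded tree-depth, and graphs that have both bounded degree and logarithmic outerplanarity. They give two families that need an exponential ratio, and they leave the case of general outerplanar graphs open. Deciding whether all radii can be equal is NP-hard~\cite{BK}. The ratio of the radii also enters the running time of the packing algorithm of Dong \textit{et al.}~\cite{DLQ}.

In a triangulation, the ring lemma~\cite{RS,MP} bounds the ratio of adjacent radii by an exponential function of the degree. Estimates over longer distances come from the length--area method~\cite{RS} and from discrete extremal length~\cite{Duffin,Cannon}, which He and Schramm~\cite{HS} use to determine the type of an infinite packing. Jonasson and Schramm~\cite{JS} relate effective resistance to the geometry of packings of bounded degree. Luo and Zhang~\cite{LZ} compare discrete and conformal extremal lengths for graphs with non-triangular faces, with constants that depend on the size of the largest face. Angular depth is a non-quadratic variant of the vertex modulus used in this line of work, and our lower bound is a length--area argument.

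Our upper bound uses two further ideas from elsewhere. Schramm~\cite{Sch1,Sch2} showed by topological methods that the disks of a packing may be replaced by much more general shapes, including balls of Riemannian metrics, and observed that such balls can be used to produce slits along a prescribed foliation. We prove a version of this in which the metric depends on the packing. The metric is built from disks that grow and merge, as in the ball construction of Jerrard~\cite{Jerrard} and Sandier~\cite{Sandier}, with the merging rule taken from the covering theorem of Goodman and Goodman~\cite{GG}.

\subsection{New Results}

Let $\rho(G)$ be the infimum, over all representations of $G$, of the ratio of the largest radius to the smallest. Let $\ad(G)$ be the angular depth, defined in Section~\ref{sec:depth}. We prove the following.
\begin{itemize}
\item Every planar graph satisfies $\log(n\rho(G))=\Theta(\ad(G)+\log n)$. Hence a family of planar graphs has balanced representations if and only if its angular depth is $\Oh(\log n)$. The same holds when the embedding is prescribed.
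\item If each vertex is given its own minimum radius, then total area and angular depth are, up to a fixed power, the only obstructions to a representation in the unit disk.
\item The angular depth of a plane graph, or of a 3-connected planar graph, can be computed to within an additive constant in polynomial time.
\item Every series-parallel graph, and so every outerplanar graph, has a balanced representation.
\item Connected plane graphs of bounded degree have balanced representations if and only if the effective resistances in their duals are $\Oh(\log n)$.
\item Girth $\Omega(\sqrt{n/\log n})$ guarantees a balanced representation, and no smaller order of girth does.
\end{itemize}

\section{Angular Depth}
\label{sec:depth}

Graphs are finite and simple, and logarithms are natural unless a base is shown. In a representation, $D_u$ is the closed disk of vertex $u$, with center $p_u$ and radius $r_u$. Joining the centers of tangent disks gives a plane straight-line drawing. For a representation of a \emph{plane} graph we require this drawing to be equivalent to the given embedding under a homeomorphism of the plane. A cycle \emph{encloses} the vertices and faces that lie in its bounded open region.

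An \emph{angle assignment} is a function $\alpha\colon V(G)\to[0,\pi/2)$. It \emph{covers} a cycle $C$ if $\sum_{u\in C}\alpha_u\ge\pi$, and its cost is
\[
\cost(\alpha)=\sum_{u\in V(G)}\log\sec\alpha_u .
\]
The \emph{angular depth} $\ad(v)$ of a vertex of a plane graph is the minimum cost of an assignment that covers every cycle enclosing $v$. The minimum exists because the constant $\pi/3$ covers all cycles and the cost tends to infinity as an angle approaches $\pi/2$. For a plane graph, $\ad(G)=\max_v\ad(v)$. For a planar graph without an embedding, $\ad(G)$ is the minimum over its embeddings. We will often use the bounds
\begin{equation}\label{eq:sec}
\log\sec x\ge x^2/2\quad(0\le x<\pi/2),\qquad \log\sec x\le x^2\quad(0\le x\le\pi/3).
\end{equation}

One should think of $2\alpha_u$ as the angle under which $D_u$ is seen from $p_v$. The singularity of the cost reflects the fact that one disk, however large, hides less than half of the horizon. For example, $k$ nested triangles give depth $\Theta(k)$ whether they are disjoint or share one vertex, while a plane $K_{2,k}$ has depth $\Theta(\log k)$. The usual quadratic modulus is bounded in the last two cases.

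\begin{theorem}\label{th:main}
There is an absolute constant $\kappa$ such that every $n$-vertex plane or planar graph $G$ satisfies
\[
\frac{e^{\ad(G)}}{2n}\;\le\;\rho(G)\;\le\;\bigl(2n\,e^{\ad(G)}\bigr)^{\kappa}.
\]
\end{theorem}

The upper bound follows from a finer statement, in which $n$ does not appear.

\begin{theorem}\label{th:sizes}
There is an absolute constant $\kappa$ with the following property. Let $G$ be a plane graph with a number $t_v>0$ at each vertex, and consider the conditions
\begin{equation}\label{eq:cond}
\sum_v t_v^2\le1\qquad\text{and}\qquad t_v\le 2e^{-\ad(v)}\ \text{ for every }v.
\end{equation}
If $G$ has a representation in the unit disk with $r_v\ge t_v$ for all $v$, then \eqref{eq:cond} holds. If \eqref{eq:cond} holds, then $G$ has a representation in the unit disk with $r_v\ge(t_v/2)^\kappa$ for all $v$.
\end{theorem}

We prove the positive halves of both theorems in Section~\ref{sec:upper} and the negative halves in Section~\ref{sec:lower}.

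\section{Representations with Large Circles}
\label{sec:upper}

The plan is as follows. From the centers of a packing we construct a family of disjoint circles that surround every center at most scales. We then find a packing in which no face reaches across any circle of its own family. In such a packing, each of these circles that surrounds $D_v$ runs through a cycle of the graph. If $D_v$ is very small, there are such cycles at many scales, and covering them all is expensive.

Until Section~\ref{sec:finish}, $H$ is a 2-connected plane graph whose outer face is a triangle $o_1o_2o_3$. These three vertices are always represented by three fixed, mutually tangent unit disks. The vertex set $V$ of $H$ carries weights $\mu_u>0$ of total at most $1$. We write $\mu(S)$ for the weight of a set and $\mu_{\min}$ for the smallest weight. We will use the next fact twice.

\begin{lemma}\label{lem:three}
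A disk that meets three interior-disjoint disks of radius at least $r>0$ has radius greater than $r/7$.
\end{lemma}

\begin{proof}
Let the disk have center $z$ and radius $t$. Replace the other three by subdisks of radius $r$ that still meet it. Their centers are within $r+t$ of $z$, and two of them subtend an angle of at most $2\pi/3$ at $z$. Thus $2r\le\sqrt3(r+t)$, and $2/\sqrt3-1>1/7$.
\end{proof}

\subsection{Growing and merging disks}

Let $p=(p_u)_{u\in V}$ be arbitrary points, not necessarily distinct. For a nonempty set $S\subseteq V$ and a time $s>0$, let $B(S,s)$ be the closed disk of radius $s\mu(S)$ centered at
\[
c_S=\frac1{\mu(S)}\sum_{u\in S}\mu_up_u .
\]
For fixed $s$, start with the partition of $V$ into singletons. As long as two blocks $S,S'$ have intersecting disks $B(S,s)$ and $B(S',s)$, merge them. Call the final partition $\Pi_s(p)$.

\begin{lemma}\label{lem:merge}
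The partition $\Pi_s(p)$ does not depend on the order of the merges. Moreover:
\begin{enumerate}[(a)]
\item If $Q$ is a block of $\Pi_s(p)$ and $\emptyset\ne S\subseteq Q$, then $B(S,s)\subseteq B(Q,s)$.
\item If $|p_u-p'_u|\le\eta$ for all $u$, and $s'\ge s+\eta/\mu_{\min}$, then $\Pi_s(p)$ refines $\Pi_{s'}(p')$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (a) and (b) for arbitrary orders of merging. Independence of the order is then the case $\eta=0$, $s'=s$ of (b).

For every block $Q$ formed during the process there are vectors $y_{uw}=-y_{wu}$ of length at most $s$, for $u,w\in Q$, such that $p_u-c_Q=\sum_{w\in Q}\mu_wy_{uw}$. Indeed, when $Q_1$ and $Q_2$ merge into $Q$, we keep the old vectors and set $y_{uw}=(c_{Q_1}-c_{Q_2})/\mu(Q)$ for $u\in Q_1$ and $w\in Q_2$. Now take the weighted average of this identity over $u\in S$. The terms with $w\in S$ cancel, which leaves $|c_S-c_Q|\le s\mu(Q\setminus S)$. This is (a).

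For (b), write $B'$ for the disks defined by $p'$, so that $B(S,s)\subseteq B'(S,s')$ for every $S$. Suppose that $S_1$ and $S_2$ are merged in the process for $(p,s)$, and that by induction they lie in blocks $Q_1$ and $Q_2$ of $\Pi_{s'}(p')$. By (a), $B(S_i,s)\subseteq B'(Q_i,s')$. So the disks of $Q_1$ and $Q_2$ intersect, and $Q_1=Q_2$.
\end{proof}

The \emph{merge time} $\tau(u,w)$ is the infimum of the times at which $u$ and $w$ share a block. It is finite by (a), and it is a continuous function of $p$ by (b). Define
\[
b_S=\max_{u,w\in S}\tau(u,w),\qquad d_S=\min_{u\in S,\,w\notin S}\tau(u,w),\qquad \phi_S(z)=\frac{|z-c_S|}{\mu(S)},
\]
where $b_S=0$ for singletons and $d_V=\infty$. If $b_S<s<d_S$, then $S$ is a block of $\Pi_s$. The converse holds whenever $s$ is not a merge time.

The annuli $A_S=\{z: b_S<\phi_S(z)<d_S\}$, many of which are empty, are pairwise disjoint. To see this, let $z\in A_S\cap A_{S'}$, with $s=\phi_S(z)\le s'=\phi_{S'}(z)$. Then $S$ is contained in a block $Q$ of $\Pi_{s'}$, and $z\in B(S,s)\subseteq B(S,s')\subseteq B(Q,s')$. Since $z$ also lies in $B(S',s')$, we have $Q=S'$. Since $z$ lies on the boundary of that disk, we have $s=s'$, and hence $S=S'$.

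\subsection{Filling the faces with Riemannian balls}

The usual way to pack a graph with large faces is to put a dummy disk in each face. We use dummy balls instead, in a metric that may depend on the packing being constructed.

\begin{lemma}\label{lem:degree}
For $p\in(\RR^2)^V$ and $\lambda\in[0,1]$, let $g_{p,\lambda}$ be a smooth Riemannian metric on $\RR^2$, with coefficients jointly continuous in the point, $p$ and $\lambda$. Suppose that $g_{p,0}=|dz|^2$, and that $|dz|^2\le g_{p,\lambda}\le M|dz|^2$ for some constant $M$. Then $H$ has a representation, with centers $p$, in which every bounded face $f$ has a point $p_f$ with the following property: in the metric $g_{p,1}$, the minimum of $\dist(p_f,D_u)$ over $u\in V$ is attained by every vertex $u$ of $f$.
\end{lemma}

\begin{proof}
We use the continuation property of the Brouwer degree~\cite{Lloyd}. Let $\Omega$ be relatively open in $\RR^k\times[0,1]$, and let $F\colon\Omega\to\RR^k$ be continuous with a compact zero set. If $F(\cdot,0)$ has exactly one zero, and is smooth near it with a nonsingular derivative there, then $F(\cdot,1)$ has a zero.

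\smallskip\noindent\emph{The equations.}
Form $T$ from $H$ by adding a vertex $f$ in each bounded face $f$ and joining it to the vertices of that face. Then $T$ is a maximal plane graph on $N\ge4$ vertices, so it is 3-connected. A \emph{state} consists of $\lambda$, together with a point $p_x$ and a number $r_x\ge0$ for each of the $N-3$ inner vertices $x$ of $T$. It determines a metric $g=g_{p,\lambda}$, where $p=(p_u)_{u\in V}$. The \emph{body} $K_x$ is the closed ball with center $p_x$ and radius $r_x$, taken in the Euclidean metric if $x\in V$ and in $g$ if $x$ is a face. Let $K_x^\circ$ be the corresponding open ball. For distinct $u,w\in V$ and a bounded face $f$, put
\[
\gap(u,w)=|p_u-p_w|-r_u-r_w,\qquad \gap(f,u)=\dist_g(p_f,K_u)-r_f .
\]
By our assumptions on $g$, these are continuous functions of the state. Let $\Omega$ be the open set of states in which
\begin{itemize}
\item all radii are positive, as are all the above gaps between vertices that are not adjacent in $T$;
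\item the points $p_u$ give a plane straight-line drawing equivalent to $H$; and
\item each $p_f$ lies in the open face $f$ of that drawing.
\end{itemize}
Let $F$ list the gaps of the $3N-9$ inner edges of $T$. For fixed $\lambda$ there are also $3N-9$ unknowns, and a zero with $\lambda=1$ proves the lemma.

At a zero, the disks represent $H$ and cover its drawing. Each $K_f^\circ$ is connected and avoids the disks, so it lies in face $f$. Thus all the open bodies are pairwise disjoint.

\smallskip\noindent\emph{The zero set is compact.}
At a zero, all centers lie in the outer triangle, and the radii are bounded because they are at most distances between centers. So it suffices to show that a limit of zeros lies in $\Omega$. In the limit state, the open bodies are still disjoint, and bodies adjacent in $T$ still intersect.

No point $q$ lies in three bodies of positive radius. Indeed, for each such body $K_x$ containing $q$, there is an open half-circle of directions $e$ such that $q+te\in K_x^\circ$ for all small $t>0$. This is trivial if $q\in K_x^\circ$, and otherwise it follows from the first variation of the length of a shortest path from $p_x$ to $q$. Three open half-circles cannot be pairwise disjoint.

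Suppose that some radius is zero, and let $Y$ be a component of the subgraph of $T$ induced by the vertices of radius zero. The bodies of $Y$ are all the same point. As $T$ is 3-connected and $Y$ avoids $o_1,o_2,o_3$, the set $Y$ has at least three neighbors outside itself. Their bodies have positive radius and contain that point, a contradiction.

For every two intersecting bodies, choose a common point. It lies on the boundary of both and in no third body. Join it to the two centers by shortest paths in the respective metrics. In a smooth metric, shortest paths from one point to two distinct points at equal distance meet only at their start. We have therefore drawn the intersection graph of the bodies without crossings. This graph contains the maximal planar graph $T$, so it equals $T$, and the gaps of non-adjacent pairs are positive.

The disks of the limit state now form a representation, so their straight-line drawing is plane. It is equivalent to all nearby drawings, and hence to $H$. Finally, $p_f$ lies in the closure of face $f$ and has distance $r_f>0$ from the disks, so it lies in the open face. The limit is in $\Omega$.

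\smallskip\noindent\emph{The case $\lambda=0$.}
Here a zero is an ordinary circle packing of $T$ whose inner disks lie in the bounded region between the three fixed disks. By the Koebe--Andreev--Thurston theorem, a maximal planar graph has a packing that is unique up to M\"obius transformations and reflections~\cite{Stephenson}. So there is exactly one zero.

Nonsingularity follows from the standard maximum principle for packings, which we recall. Near the zero, the components of $F$ are $|p_x-p_y|-r_x-r_y$. Let $(\dot p,\dot r)$ be in the kernel of the derivative and put $h_x=\dot r_x/r_x$, with $h=0$ at the outer vertices. To first order, the angle $\theta$ at $x$ in a triangle $xyz$ continues to satisfy
\[
\tan^2\frac\theta2=\frac{r_yr_z}{r_x(r_x+r_y+r_z)} .
\]
This expression is scale-invariant and has positive derivatives in $r_y$ and $r_z$. So $\dot\theta$ is a positive combination of $h_y-h_x$ and $h_z-h_x$. The angles at an inner vertex sum to $2\pi$, so $h_x$ is an average, with positive weights, of the values at its neighbors. Hence $h=0$, and all edge lengths are stationary. Passing from triangle to triangle, starting at an outer edge, gives $\dot p=0$.
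\end{proof}

\subsection{Finding a cycle along each circle}

Fix $0<\delta<1/56$ and a smooth function $\chi\colon\RR\to[0,1]$ that equals $0$ on $(-\infty,\delta/2]$ and $1$ on $[\delta,\infty)$. Put $\chi(\infty)=1$, and define
\[
g_{p,\lambda}=|dz|^2+\frac{\lambda}{\delta^2}\sum_{\emptyset\ne S\subseteq V}\chi(\phi_S-b_S)\,\chi(d_S-\phi_S)\,(d\phi_S)^2 .
\]
The term of $S$ is supported in $A_S$ and vanishes near $c_S$. Since $b_S$, $d_S$ and $c_S$ are continuous in $p$, these metrics satisfy the hypotheses of Lemma~\ref{lem:degree}. Let $\Gamma_\delta$ be a representation given by that lemma. Its metric makes it cheap to travel around an annulus and expensive to cross one.

\begin{lemma}\label{lem:cycle}
In $\Gamma_\delta$, suppose that $v\in S$, $s\le1/8$, $b_S+2\delta\le s\le d_S-2\delta$ and $r_v<(s-\delta)\mu_v$. Then there is a cycle enclosing $v$ all of whose disks meet the ring $\{z:|\phi_S(z)-s|\le\delta\}$.
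\end{lemma}

\begin{proof}
Let $X$ be the set of vertices whose disks meet the ring. Call any other vertex \emph{near} or \emph{far} according to whether $\phi_S<s-\delta$ or $\phi_S>s+\delta$ on its disk. The vertex $v$ is near, by Lemma~\ref{lem:merge}(a) at time $s-\delta$. The disk $B(S,s+\delta)$ has radius less than $1/7$, so by Lemma~\ref{lem:three} some outer vertex, say $o_1$, is far. As $H$ is connected, the circle $\gamma=\partial B(S,s)$ meets some disk of $\Gamma_\delta$.

Because the annuli are disjoint, the metric $g_{p,1}$ on the ring is $|dz|^2+\delta^{-2}(d\phi_S)^2$. In this metric $\gamma$ has length $2\pi s\mu(S)<1$, whereas every path from $\gamma$ to a near or far disk has length at least $1$.

No face has both a near and a far vertex. For the outer face this is clear, since its disks are mutually tangent. If a bounded face $f$ had both, then for one of the two, say $u$, every path from $p_f$ to $D_u$ would meet $\gamma$. This gives $\dist(p_f,D_u)\ge\dist(p_f,\gamma)+1$. But a disk that meets $\gamma$ is at distance less than $\dist(p_f,\gamma)+1$ from $p_f$, contrary to Lemma~\ref{lem:degree}.

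Consider the union of the near vertices and all open edges and faces incident to them. This set is open and contains $v$ but not $o_1$. By the previous paragraph, its boundary lies in the induced subgraph $H[X]$. So $v$ and $o_1$ lie in different faces of $H[X]$, and some cycle of $H[X]$ separates them. That cycle cannot enclose $o_1$, so it encloses $v$.
\end{proof}

\subsection{Counting scales}

We next show that the cost of covering these cycles is at least proportional to the number of scales. We allow disks of radius zero, because we will apply the result to a limit of representations.

\begin{lemma}\label{lem:scales}
There is an absolute constant $\kappa_0$ with the following property. Let $D_u$, $u\in V$, be disks with $r_u\ge0$ and $|p_u-p_w|\ge r_u+r_w$ for $u\ne w$. Fix $v\in V$, and let $B_s$ be the disk of the block of $\Pi_s(p)$ that contains $v$. Let $\sigma>r_v/\mu_v$, let $L$ be a positive integer, and let $\alpha$ be an angle assignment such that
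\begin{equation}\label{eq:cover}
\sum_{u:\,D_u\cap\partial B_s\ne\emptyset}\alpha_u\ge\pi
\end{equation}
for all but finitely many $s\in[\sigma,2^L\sigma]$. Then $L\le\log_2(1/\mu_v)+\kappa_0\cost(\alpha)$.
\end{lemma}

\begin{proof}
Let $m(s)$ be the weight of the block of $v$. This is a nondecreasing function with values in $[\mu_v,1]$. By Lemma~\ref{lem:merge}, $D_v$ lies in the interior of $B_s$ for $s\ge\sigma$, and
\begin{equation}\label{eq:speed}
B_{s'}\text{ contains all points within distance }(s'-s)m(s)\text{ of }B_s\qquad(s\le s').
\end{equation}
Put $\sigma_j=2^j\sigma$ and let $R_j=\sigma_jm(\sigma_j)$ be the radius of $B_{\sigma_j}$, so that $R_{j+1}\ge2R_j$. For $0\le j<L$, \emph{stage} $j$ is the time interval $[\sigma_j,\sigma_{j+1}]$. The weight more than doubles in at most $\log_2(1/\mu_v)$ stages. We discard those stages. The remaining ones satisfy $R_{j+1}\le4R_j$, and we must show that there are $\Oh(\cost(\alpha))$ of them.

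A vertex $u$ is \emph{active} in stage $j$ if $D_u$ meets $\partial B_s$ at some time of that stage. In that case $u\ne v$, and $D_u$ meets $B_{\sigma_{j+1}}$ and so comes within $8R_j$ of $p_v$. An active vertex is \emph{large} if $r_u\ge32R_j$, and \emph{small} otherwise. Two facts will be used.
\begin{enumerate}[(i)]
\item At most two disks of radius at least $32R_j$ meet $B_{\sigma_{j+1}}$. This follows from Lemma~\ref{lem:three}.
\item A vertex is small in at most seven stages. Indeed, if $u$ is small in stage $j$ and active in stage $j'>j$, then \eqref{eq:speed} gives $64R_j>2r_u\ge(2^{j'-j}-2)R_j$, so $j'\le j+6$.
\end{enumerate}
For stage $j$, define
\[
E_j=\sum_{u\text{ small}}\alpha_u^2,\qquad a_j=\sum_{u\text{ small}}\frac{r_u^2}{R_j^2},\qquad \eps_j=\pi-\sum_{u\text{ large}}\alpha_u .
\]
By (i), $\eps_j>0$. By (ii) and \eqref{eq:sec},
\begin{equation}\label{eq:energy}
\sum_jE_j\le14\cost(\alpha).
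\end{equation}
By \eqref{eq:speed}, the disk $D_u$ meets $\partial B_s$ during at most a fraction $2r_u/R_j$ of stage $j$. Averaging \eqref{eq:cover} over the stage and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\eps_j\le\sum_{u\text{ small}}\alpha_u\frac{2r_u}{R_j}\le2\sqrt{E_ja_j}.
\end{equation}
The small disks lie in the disk $W_j$ of radius $72R_j$ about $p_v$, so $a_j\le72^2$. Hence every stage with $\eps_j\ge\pi/4$ has $E_j=\Omega(1)$, and by \eqref{eq:energy} there are $\Oh(\cost(\alpha))$ such stages.

A stage with $\eps_j<\pi/4$ has exactly two large vertices, each with angle greater than $\pi/2-\eps_j$. Charge the stage to the one of smaller radius, breaking ties arbitrarily. Fix a vertex $w$ that is charged, and let $j_0$ and $j_1$ be the first and last stages charged to it. The other large vertex of any stage charged to $w$ has radius at least $r_w\ge32R_{j_1}$, and its disk meets $B_{\sigma_{j_1+1}}$. By (i), it is the same vertex $u$ in all these stages. In particular, they all have the same value $\eps_j=\eps$.

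The disks $D_u$ and $D_w$ leave little room for small disks. Let stage $j$ be charged to $w$, and put
\[
h=8R_{j_0}+\frac{(72R_j)^2}{64R_{j_1}} .
\]
Consider either of the two disks, and let $r\ge32R_{j_1}$ be its radius. Choose coordinates with $p_v$ at the origin and the center of the disk at $(0,d)$, where $r\le d\le r+8R_{j_0}$. Every point $(x,y)\in W_j$ with $y\ge h$ satisfies
\[
2dy\ge2d(d-r)+(72R_j)^2\ge d^2-r^2+x^2+y^2,
\]
and so belongs to the disk. Thus each of the two disks covers half of $W_j$, except for an area of at most $144R_jh$. Their interiors are disjoint, so they leave an area of at most $288R_jh$ uncovered. Therefore
\[
a_j=\Oh(h/R_j)=\Oh\bigl(2^{j_0-j}+2^{j-j_1}\bigr).
\]
If both $j-j_0$ and $j_1-j$ are at least $2\log_2(1/\eps)$, then $a_j=\Oh(\eps^2)$, and \eqref{eq:cs} again gives $E_j=\Omega(1)$. By \eqref{eq:energy}, there are $\Oh(\cost(\alpha))$ such stages over all choices of $w$.

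At most $4\log_2(1/\eps)+2$ other stages are charged to $w$. Since $\cos\alpha_w<\eps<\pi/4$, this number is $\Oh(\log\sec\alpha_w)$. Summing over $w$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:framed}
The graph $H$ has a representation, with unit disks for $o_1,o_2,o_3$, in which every vertex $v$ has radius at least $\frac1{32}\mu_v^2\,2^{-\kappa_0\ad(v)}$.
\end{lemma}

\begin{proof}
Choose a sequence $\delta\to0$ along which the centers and radii of $\Gamma_\delta$ converge. Let $p_u$, $r_u$ and $D_u$ denote the limits. Fix $v$ and an optimal assignment $\alpha$ for $v$, and put
\[
L=\bigl\lfloor\log_2(1/\mu_v)+\kappa_0\ad(v)\bigr\rfloor+1,\qquad \sigma=2^{-L}/8 .
\]
Suppose that $r_v<\sigma\mu_v$. Take any $s\in[\sigma,1/8]$ that is not a merge time of $p$, and let $S$ be the block of $v$ in $\Pi_s(p)$. Then $b_S<s<d_S$. By continuity, $v$, $S$ and $s$ satisfy the hypotheses of Lemma~\ref{lem:cycle} in $\Gamma_\delta$ for all sufficiently small $\delta$ in the sequence. Some cycle enclosing $v$ is produced by that lemma infinitely often, and all its limit disks meet $\partial B(S,s)$. As $\alpha$ covers this cycle, \eqref{eq:cover} holds. Lemma~\ref{lem:scales} now contradicts the choice of $L$.

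Hence $r_v\ge\sigma\mu_v\ge\frac1{16}\mu_v^2\,2^{-\kappa_0\ad(v)}$ for every $v$. Far enough along the sequence, every radius of $\Gamma_\delta$ is at least half its limit.
\end{proof}

\subsection{Arbitrary plane graphs}
\label{sec:finish}

\begin{proofof}{the positive halves of Theorems~\ref{th:main} and~\ref{th:sizes}}
Let $G$ be an $n$-vertex plane graph. Draw a new triangle $o_1o_2o_3$ around it and add edges until the graph is a triangulation. Apart from the triangle, at most $3n$ edges are added. Subdivide each of these with $n+2$ vertices. The result is a 2-connected plane graph $H$ that contains $G$ as an induced subgraph.

Extend any angle assignment of $G$ by giving $\pi/3$ to each $o_i$ and $\pi/(n+2)$ to each subdivision vertex. A cycle of $H$ that is not in $G$ is either the outer triangle or contains a whole subdivided edge, so it is covered. By \eqref{eq:sec}, the added cost is at most $3\log2+3\pi^2<32$. Thus $\ad_H(v)\le\ad_G(v)+32$ for all $v\in V(G)$.

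Assume \eqref{eq:cond}. Put $\mu_v=t_v^2/2$ on $V(G)$, and share a weight of $1/2$ equally among the new vertices. Apply Lemma~\ref{lem:framed} and delete the new disks. What remains is a representation of $G$ in the bounded region between three tangent unit disks, and this region fits in a unit disk. Since $\ad_H(v)\le\log(2/t_v)+32$ and $t_v/2\le1/2$, the radii are at least $(t_v/2)^\kappa$ for an absolute constant $\kappa$.

For Theorem~\ref{th:main}, take $t_v=e^{-\ad(v)}/\sqrt n$, which satisfies \eqref{eq:cond}. All radii then lie between $(2ne^{\ad(G)})^{-\kappa}$ and $1$. If no embedding is prescribed, use one that minimizes the angular depth.
\end{proofof}

\section{Negative Results}
\label{sec:lower}

The lower bounds rest on an exact computation, which is the source of the function $\log\sec$.

\begin{lemma}\label{lem:lower}
In a representation of a plane graph, suppose that the disks of all cycles enclosing $v$ lie within distance $R\ge r_v$ of $p_v$. Then $\ad(v)\le\log(R/r_v)$.
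\end{lemma}

\begin{proof}
Put $p_v$ at the origin. If $u$ lies on a cycle enclosing $v$, let $\alpha_u=\arcsin(r_u/|p_u|)$, and otherwise let $\alpha_u=0$. An edge $uw$ of such a cycle passes through the common point of $D_u$ and $D_w$, so it subtends an angle of at most $\alpha_u+\alpha_w$ at the origin. The cycle winds once around the origin, so $\alpha$ covers it.

The mean of $|z|^{-2}$ on the circle of radius $t<|p_u|$ about $p_u$ is $1/(|p_u|^2-t^2)$. For each vertex $u$ of an enclosing cycle, it follows that
\[
\int_{D_u}\frac{dA}{|z|^2}=\int_0^{r_u}\frac{2\pi t\,dt}{|p_u|^2-t^2}=2\pi\log\sec\alpha_u .
\]
These disks have disjoint interiors and lie in the annulus $r_v\le|z|\le R$. The integral over that annulus is $2\pi\log(R/r_v)$.
\end{proof}

\begin{proofof}{the negative halves of Theorems~\ref{th:main} and~\ref{th:sizes}}
In the unit disk, the first condition of \eqref{eq:cond} follows by comparing areas, and the second follows from Lemma~\ref{lem:lower} with $R=2$.

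In any representation with largest radius $r_{\max}$, the union of the disks of a cycle has diameter at most $2nr_{\max}$. If the cycle encloses $v$, then $p_v$ lies in the convex hull of this union. So Lemma~\ref{lem:lower} applies with $R=2nr_{\max}$, and gives $r_{\max}/r_v\ge e^{\ad(v)}/(2n)$ for every $v$.
\end{proofof}

\section{Computation and Graph Classes}

By Theorem~\ref{th:main}, questions about balance can now be answered without constructing any circles.

\subsection{Computing the angular depth}

\begin{theorem}\label{th:alg}
For a plane graph or a 3-connected planar graph $G$, the value $\ad(G)$ can be computed to within an additive error of $1$ in polynomial time. Hence $\log(n\rho(G))$ can be approximated within a constant factor in polynomial time.
\end{theorem}

\begin{proof}
A 3-connected graph has a unique embedding up to reflection and the choice of outer face, so it suffices to compute $\ad(v)$ in a plane graph with $n\ge3$. The constant assignment $\pi/3$ costs $n\log2$, so an optimal assignment has $\cos\alpha_u\ge2^{-n}$ for all $u$. We may therefore restrict $\alpha$ to the box $[0,\pi/2-2^{-n}]^n$. On this box the cost is convex and its partial derivatives are $2^{\Oh(n)}$. The feasible region contains the cube $[\pi/3,\pi/2-1/8]^n$. So the ellipsoid method~\cite{GLS} runs in polynomial time, provided that we can find an enclosing cycle of minimum total angle.

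To do this, draw a curve from $v$ to the outer face that avoids the other vertices, and mark the edges of $G-v$ that it crosses an odd number of times. A cycle of $G-v$ encloses $v$ exactly when it has an odd number of marked edges. A lightest such cycle is found by shortest-path computations in the double cover of $G-v$ that changes sheets along the marked edges.
\end{proof}

\subsection{Outerplanar and series-parallel graphs}

In an outerplanar embedding no cycle encloses a vertex, so the angular depth is zero. This answers the question of Alam \textit{et al.}~\cite{Alam}, and the representation can even be required to follow a given outerplanar embedding. The conclusion extends to the \emph{series-parallel} graphs, by which we mean the graphs of treewidth at most two. It fails for treewidth three, because of the nested-triangles graph~\cite{Alam}.

\begin{theorem}\label{th:sp}
Every series-parallel graph has a balanced circle-contact representation.
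\end{theorem}

\begin{proof}
Deleting edges cannot increase the angular depth, so it suffices to embed an $n$-vertex 2-tree with depth $\Oh(\log n)$. A 2-tree is grown from a root edge by repeatedly choosing an edge $e=uw$ and adding a vertex $x$ adjacent to $u$ and $w$. Call $x$ a child of $e$, and call $ux$ and $xw$ the children of $x$. The \emph{size} of $x$ is the number of vertices descended from it, including itself.

We draw the descendants of each edge $e=uw$ in a thin lens along one side of $e$. Let $x_1,\dots,x_k$ be its children in nonincreasing order of size, and call $i$ the \emph{rank} of $x_i$. Draw the paths $ux_iw$ in this order within the lens, with $x_1$ farthest from $e$. Put the lenses of $ux_i$ and $x_iw$ on the side facing away from $e$, and recurse.

Let $f(e)$ be the face of the finished drawing that contains the far side of the lens of $e$. For the root edge this is the outer face. The faces $f(ux_i)$ and $f(x_iw)$ coincide, and we denote them by $f(x_i)$. Then $f(x_1)=f(e)$. Each face $f(x_i)$ is incident to $u$, $w$ and $x_i$, and also to $x_{i-1}$ if $i>1$.

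For $i\ge2$, a cycle that separates $f(x_i)$ from $f(e)$ must therefore contain $u$, $w$ and one of $x_1,\dots,x_{i-1}$. All such cycles are covered by giving $\pi/2-1/(2i)$ to $u$ and $w$, and $1/i$ to each of $x_1,\dots,x_{i-1}$. This costs $\Oh(\log i)$. For $i=1$ there is nothing to cover.

The ends of the root edge have depth zero. For any other vertex $v$, let $y_1,\dots,y_h=v$ be its vertex ancestors in order, with ranks $i_1,\dots,i_h$. The size drops by a factor of at least $i_j$ at step $j$, so $i_1\cdots i_h\le n$. A cycle enclosing $v$ separates two consecutive faces in the sequence formed by the outer face and $f(y_1),\dots,f(y_h)$. It is thus covered by the pointwise maximum of the corresponding assignments, which costs $\Oh(\sum_j\log i_j)=\Oh(\log n)$.
\end{proof}

\subsection{Bounded degree}

For a connected plane graph $G$, regard each edge of the dual as a unit resistor. Let $\mathcal R(G)$ be the largest effective resistance between a face and the outer face.

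\begin{theorem}\label{th:resistance}
For each fixed $\Delta$, connected plane graphs with $n\ge2$ vertices and maximum degree at most $\Delta$ satisfy $\log(n\rho(G))=\Theta(\mathcal R(G)+\log n)$.
\end{theorem}

\begin{proof}
The minimal cuts of the dual that separate a bounded face $f$ from the outer face are the cycles of $G$ that enclose $f$. By Thomson's principle and the max-flow min-cut theorem, the resistance between the two faces is the minimum of $\sum_ey_e^2$ over nonnegative edge lengths $y$ that give each such cycle length at least $1$; see~\cite{Duffin}. Let $v$ be a vertex of $f$.

Given such lengths, let $Y_u$ be the largest length of an edge incident to $u$ or to a neighbor of $u$, and put $\alpha_u=\pi\min(1/3,Y_u)$. A cycle enclosing $v$ also encloses $f$. If it has an edge of length at least $1/3$, then three of its vertices have angle $\pi/3$. Otherwise each of its vertices has angle at least $\pi$ times the length of the next edge. In both cases the cycle is covered. Each edge affects at most $2\Delta$ of the values $Y_u$, so \eqref{eq:sec} gives $\ad(v)\le2\pi^2\Delta\,\mathcal R(G)$. A vertex that lies on no bounded face has depth zero.

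Conversely, a cycle enclosing $f$ either encloses $v$ or passes through it. Take an optimal assignment for $v$ and raise the angles of $v$ and its neighbors to at least $\pi/3$. This adds at most $(\Delta+1)\log2$ to the cost, and all cycles enclosing $f$ are now covered. So the lengths $y_{uw}=(\alpha_u+\alpha_w)/(2\pi)$ are feasible, and \eqref{eq:sec} gives $\mathcal R(G)=\Oh(\Delta(\ad(G)+\Delta))$. Now apply Theorem~\ref{th:main}.
\end{proof}

In a $k$-outerplanar graph of bounded degree, every face is $\Oh(k)$ steps from the outer face in the dual. Resistance is at most distance, so Theorem~\ref{th:resistance} includes the result of~\cite{Alam} on bounded degree and logarithmic outerplanarity.

\subsection{Large girth}

\begin{theorem}\label{th:girth}
For $3\le\ell\le n$, the maximum of $\log(n\rho(G))$ over $n$-vertex planar graphs of girth at least $\ell$ is $\Theta(n/\ell^2+\log n)$.
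\end{theorem}

\begin{proof}
The constant assignment $\pi/\ell$ covers every cycle and costs at most $\pi^2n/\ell^2$. This gives the upper bound.

For the lower bound, put $k=\lfloor n/(6\ell)\rfloor$. We may assume that $k\ge3$, since otherwise $n/\ell^2=\Oh(1)$. Take the Cartesian product of a triangle and a $k$-vertex path, replace each edge by a path of $\ell$ edges, and add isolated vertices to reach $n$ vertices. The product is 3-connected, so in every embedding at least $(k-2)/2$ of its subdivided triangles enclose a common vertex. These cycles are disjoint and have $3\ell$ vertices each. By \eqref{eq:sec} and the Cauchy--Schwarz inequality, covering one of them costs at least $\pi^2/(6\ell)$. Hence $\ad(G)=\Omega(n/\ell^2)$.
\end{proof}

\section{Conclusion}

Angular depth determines, up to a polynomial, how balanced a circle packing of a planar graph can be. Two algorithmic questions remain. Our existence proof is topological, and we do not know how to construct a packing that meets the bound of Theorem~\ref{th:main} in polynomial time. We also do not know the complexity of minimizing the angular depth over all embeddings of a graph that is not 3-connected. Finally, we have made no attempt to optimize the exponent $\kappa$, and it would be interesting to find the best exponents, even for outerplanar graphs.

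\end{document}
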